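# Yang–Mills instantons and the supersymmetric eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of the periodic supersymmetric XYZ chain with $L=2n+1$ sites are considered. If the anisotropy axes are allowed to rotate, the supersymmetric couplings form a round four-sphere. It is shown that the Berry connection of the ground states is a Yang–Mills instanton of charge $(L^2-1)/8$ on this sphere. This derives the Painlevé VI equation of the supersymmetric eight-vertex model from supersymmetry alone. The three magnetisations are computed for every odd $L$, and conjectures of Fendley and Hagendorf about them are proved. Moreover, their massive scaling limit is shown to exist and to be given by the Painlevé III transcendent of Cecotti and Vafa.

## 1 Introduction

This article concerns the eight-vertex model whose weights satisfy $(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab)$, on a cylinder with $L=2n+1$ vertical lines, $n\geqslant1$. Hagendorf and Liénardy [1] proved Stroganov's conjecture that $(a+b)^L$ is a double eigenvalue of its transfer matrix. Using a lattice supersymmetry [2, 3], they identified the eigenspace with the space of ground states of the periodic Hamiltonian

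$$H(J)=\frac12\sum_{j=1}^L\Big(\operatorname{tr}J-\sum_{a,b=x,y,z}J_{ab}\,\sigma_j^a\sigma_{j+1}^b\Big)\tag{1}$$

for the couplings

$$J(\zeta)=\operatorname{diag}(J_x,J_y,J_z)=\operatorname{diag}\big(1+\zeta,\ 1-\zeta,\ \tfrac12(\zeta^2-1)\big),\tag{2}$$

where $\zeta=cd/ab$. From now on, the letters $a,b,c$ only label axes.

These ground states are tied to the Painlevé VI equation. Bazhanov and Mangazeev [4, 5] defined a sequence $s_n(z)$, $n\in\mathbb Z$, by $s_0=s_1=1$ and

$$2z(z-1)(9z-1)^2(\log s_n)''+2(3z-1)^2(9z-1)(\log s_n)'+8(2n+1)^2\frac{s_{n+1}s_{n-1}}{s_n^2}=4(3n+1)(3n+2)+(9z-1)n(5n+3).\tag{3}$$

They recognised the $s_n$ as Painlevé VI tau functions, and conjectured that they occur both in the eigenvalues of the $Q$-operator and in the ground states. Rosengren [6] proved the statement about the $Q$-operator eigenvalues. Sum rules for the ground states were derived in [7, 8] from a conjecture on the inhomogeneous model. The nearest-neighbour correlations were found in [9] under an assumption on the $Q$-operator.

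In all these works, the Painlevé equation emerges from computations with the elliptic solution of the model. We show that it has a geometric cause, which does not involve the Yang–Baxter equation.

The idea is to admit all real symmetric matrices $J$ in (1). The couplings (2) obey $J_xJ_y+J_yJ_z+J_zJ_x=0$, that is, $\operatorname{tr}J^2=(\operatorname{tr}J)^2$. After normalisation, their rotations fill the set

$$\mathbb S=\{J:\operatorname{tr}J=\operatorname{tr}J^2=1\},$$

which is a round four-sphere for the metric $\operatorname{tr}(dJ)^2$. The ground states form a rank-two bundle over $\mathbb S$. We denote the orthogonal projector onto them by $\Pi$. The *Berry connection* of the bundle is $\Pi\circ d$.

**Theorem 1.1.** *For each $L=2n+1$, $n\geqslant1$, the Berry connection is an anti-self-dual $SU(2)$ connection on $\mathbb S$, for an orientation that does not depend on $L$. Its instanton number is $(L^2-1)/8$.*

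The components of this instanton are physical observables. Let

$$M^a=\sum_{j=1}^L\sigma_j^a,\qquad \Sigma^a=(-1)^n\prod_{j=1}^L\sigma_j^a .$$

We define the *magnetisation* $m_a(\zeta)$ as the expectation value of $M^a$ in the ground state of $H(J(\zeta))$ with $\Sigma^a=1$. In the vertex model, $m_z/L$ is the mean vertical arrow in this state.

**Theorem 1.2.** *For each cyclic permutation $(a,b,c)$ of $(x,y,z)$, we have*

$$(J_b-J_c)(J_c-J_a)\,\frac{dm_c}{d\zeta}=(J_a-J_b)(m_am_b-m_c).\tag{4}$$

*Furthermore, the following identities of rational functions of $\zeta$ hold:*

$$\frac{1+\zeta}{\zeta(3-\zeta)}\,m_x^2-\frac{1-\zeta}{\zeta(3+\zeta)}\,m_y^2+\frac{1-\zeta^2}{9-\zeta^2}\,m_z^2=L^2,\tag{5}$$

$$(-1)^nm_c=L-4z\frac{d}{dz}\log\frac{s_{-n-1}(z)}{s_n(z)}\qquad\text{at}\quad z=\Big(\frac{J_a+J_b}{J_a-J_b}\Big)^2.\tag{6}$$

The system (4) is a form of the Painlevé VI equation. It also controls the crossover between the critical point $\zeta=0$ and the massive phase.

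**Theorem 1.3.** *The boundary value problem*

$$\varphi''+\frac{\varphi'}{r}=\frac12\sinh2\varphi,\qquad \lim_{r\to0}r\varphi'(r)=-\frac13,\qquad\lim_{r\to\infty}\varphi(r)=0\tag{7}$$

*has a unique real solution on $(0,\infty)$. If $L\to\infty$ and $\zeta\to0^+$ with $4L(\zeta/3)^{3/2}\to r\in(0,\infty)$, then*

$$\frac{(-1)^nm_x}{L\sqrt{3\zeta}}\to\cosh\varphi(r),\qquad\frac{(-1)^nm_y}{L\sqrt{3\zeta}}\to\sinh\varphi(r),\qquad m_z\to-3r\varphi'(r).$$

The solution of (7) is one of the Painlevé III transcendents of McCoy, Tracy and Wu [10]. Cecotti and Vafa [11] obtained it from their $tt^*$ equations for the $\mathcal N=2$ field theory with a cubic superpotential, which is the expected continuum limit of the chain. Its appearance in the scaling limit of the $Q$-operator eigenvalues was anticipated in [4]. Theorem 1.3 obtains it as the limit of ground-state expectation values, and (4) is an exact lattice version of the $tt^*$ equations.

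Several ideas that we use are due to others.

- The principle that four supercharges impose self-duality equations on a Berry connection is found in [11, 12, 13].
- Avron, Sadun, Segert and Simon [14] found the instanton of charge one as the Berry connection of a spin $3/2$ in a quadrupole field. This is essentially the case $L=3$.
- Instantons with the same rotational symmetry were reduced to ordinary differential equations in [15], constructed in [16], and related to Painlevé VI in [17, 18].

To our knowledge, it has not been noticed that the XYZ chain carries this structure. The key observation is that its supercharges are parameterised linearly by the twistors of $\mathbb S$.

The article is organised as follows. In Section 2, we construct these supercharges and prove anti-self-duality. In Section 3, we complete the proofs of Theorems 1.1 and 1.2. Section 4 treats long chains: it contains the proofs of the conjectures of [19] on the magnetisation and of Theorem 1.3. We conclude in Section 5.

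## 2 The XYZ spin chain and twistors

In this section, we recall the two known results that we need. We then enlarge the supersymmetry by rotations and deduce that the Berry curvature is anti-self-dual.

### 2.1 Lattice supersymmetry

**Supercharges.** Let $V=\mathbb C^2$ and $V^L=V^{\otimes L}$. Let $\mathcal S$ be the translation $|s_1\cdots s_L\rangle\mapsto|s_Ls_1\cdots s_{L-1}\rangle$, and $W^L\subset V^L$ its eigenspace for the eigenvalue $(-1)^{L+1}$. Given a linear map $\mathfrak q:V\to V\otimes V$, we write $\mathfrak q_j$ for its action on the $j$-th factor, set $\mathfrak q_0=\mathcal S\mathfrak q_L$, and define on $W^L$

$$\mathfrak Q=\sqrt{\frac{L}{L+1}}\sum_{j=0}^L(-1)^j\mathfrak q_j .\tag{8}$$

We use the following results from Section 2 of [1].

**(A)** Let $\mathfrak q|{\uparrow}\rangle=0$ and $\mathfrak q|{\downarrow}\rangle=|{\uparrow\uparrow}\rangle-\zeta|{\downarrow\downarrow}\rangle$, with $\zeta$ real. Then $\mathfrak Q$ maps $W^L$ to $W^{L+1}$ and $\mathfrak Q^2=0$. For $L\geqslant3$, we have $\mathfrak Q\mathfrak Q^\dagger+\mathfrak Q^\dagger\mathfrak Q=H(J(\zeta))$ on $W^L$. By continuity, this includes $\zeta=0$.

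**(B)** For $L=2n+1\geqslant 3$ and $\zeta>0$, the operator $H(J(\zeta))$ is non-negative on $V^L$, and its kernel is a two-dimensional subspace of $W^L$. The kernel contains one vector for each parity of the number of spins down. This vector can be chosen to have positive components on all configurations of that parity.

**The ground-state bundle.** An element $g\in SU(2)$ acts on every site. It conjugates $H(J)$ to $H(RJR^t)$, where $R$ is the corresponding rotation.

The diagonal matrices in $\mathbb S$ form a circle, parameterised by $J(\zeta)/\operatorname{tr}J(\zeta)$ with $\zeta\in\mathbb R\cup\{\infty\}$. Two entries coincide exactly at $\zeta=0,\pm1,\pm3,\infty$. Each of the six closed arcs between these points is a fundamental domain for the permutations of the axes. Hence every point of $\mathbb S$ is a rotation of a point with $1\leqslant\zeta\leqslant3$.

By (B), $\ker H(J)$ is therefore a two-dimensional subspace of $W^L$ for every $J\in\mathbb S$. In particular, $\Pi$ is real-analytic on $\mathbb S$.

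Time reversal is the antiunitary operator $\mathsf j$ given by complex conjugation followed by $\mathrm i\sigma^y$ on every site. It anticommutes with each $\sigma^a_j$, so it commutes with every $H(J)$. For odd $L$, we have $\mathsf j^2=-1$. Thus $\mathsf j$ is a parallel quaternionic structure, and the Berry connection is an $SU(2)$ connection.

### 2.2 A four-dimensional space of supercharges

Let $U\subset V^3$ be the space of symmetric tensors. It carries the spin-$3/2$ matrices $T^a=\frac12(\sigma_1^a+\sigma_2^a+\sigma_3^a)$. Let $\omega$ be the skew-symmetric form on $V$ with $\omega(\uparrow,\downarrow)=1$.

For $\lambda\in U$, we define $\mathfrak q_\lambda:V\to V\otimes V$ by contracting one factor of $\lambda$ with the argument. Thus $\mathfrak q_\lambda$ is linear in $\lambda$, and

$$\mathfrak q_{w\otimes w\otimes w}\,v=\omega(w,v)\,w\otimes w .$$

We denote the associated operator (8) by $\mathfrak Q_\lambda$. We also define a real symmetric matrix $\mathcal J(\lambda)$ by

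$$\mathcal J_{ab}(\lambda)=\tfrac12\delta_{ab}\|\lambda\|^2-\langle\lambda|N_{ab}|\lambda\rangle,\qquad N_{ab}=\tfrac12(T^aT^b+T^bT^a)-\tfrac54\delta_{ab}.$$

Since $\sum_aN_{aa}=0$, its trace is $\frac32\|\lambda\|^2$.

**Proposition 2.1.** *For every $\lambda\in U$, the operator $\mathfrak Q_\lambda$ maps $W^L$ to $W^{L+1}$ and satisfies $\mathfrak Q_\lambda^2=0$. On $W^L$, $L\geqslant3$, we have*

$$\mathfrak Q_\lambda\mathfrak Q_\lambda^\dagger+\mathfrak Q_\lambda^\dagger\mathfrak Q_\lambda=H(\mathcal J(\lambda)).\tag{9}$$

*Proof.* The form $\omega$ is invariant under $SL_2(\mathbb C)$. Hence $g\,\mathfrak Q_\lambda\,g^{-1}=\mathfrak Q_{g\lambda}$ for $g\in SL_2(\mathbb C)$.

First, we consider

$$\lambda_\zeta=|{\uparrow\uparrow\uparrow}\rangle-\tfrac\zeta3\big(|{\uparrow\downarrow\downarrow}\rangle+|{\downarrow\uparrow\downarrow}\rangle+|{\downarrow\downarrow\uparrow}\rangle\big).$$

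We find $\mathfrak q_{\lambda_\zeta}=\mathfrak q+\frac\zeta3\mathfrak q'$, where $\mathfrak q$ is the map in (A) and $\mathfrak q'v=|{\downarrow}\rangle\otimes v+v\otimes|{\downarrow}\rangle$. Let $\iota_j$ insert a spin down at position $j$. Then $\mathfrak q'_j=\iota_j+\iota_{j+1}$ for $j\geqslant1$, and $\mathfrak q'_0=\iota_1+\iota_{L+1}\mathcal S$. The alternating sum of these operators is $\iota_{L+1}(\mathcal S+(-1)^L)$, which vanishes on $W^L$. Thus $\mathfrak Q_{\lambda_\zeta}$ is the supercharge in (A).

For $\zeta\neq0$, the binary cubic form $\lambda_\zeta$ has three distinct roots. The multiples of its $SL_2(\mathbb C)$-orbit are therefore dense in $U$. The first two claims follow by covariance and continuity.

Second, $\mathcal J(\lambda_0)=\operatorname{diag}(1,1,-\frac12)=J(0)$, so (9) holds for $\lambda_0$ by (A). Both sides of (9) are $SU(2)$-covariant and sesquilinear in $\lambda$. Hence (9) holds for all $\lambda=w\otimes w\otimes w$.

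The components of such a $\lambda$ are the four cubic monomials in the components of $w$. Their sixteen products with their complex conjugates are linearly independent functions of $w$. The two sesquilinear forms therefore coincide. ∎

Thus the XYZ relation (9) is a consequence of its XXZ case and of rotational covariance. We now identify the map $\lambda\mapsto\mathcal J(\lambda)$.

Time reversal makes $U$ a two-dimensional quaternionic space. The traceless Hermitian operators on $U$ that commute with $\mathsf j$ form a five-dimensional Euclidean space $\mathfrak p$. Let $P_\lambda$ be the projector onto the span of $\lambda$ and $\mathsf j\lambda$. The map $[\lambda]\mapsto P_\lambda-\frac12$ sends $\mathbb P(U)=\mathbb{CP}^3$ onto a round four-sphere centred at the origin of $\mathfrak p$. It is the *twistor fibration*.

**Lemma 2.2.** *The map $[\lambda]\mapsto\mathcal J(\lambda)/\operatorname{tr}\mathcal J(\lambda)$ is the twistor fibration, followed by a similarity onto $\mathbb S$.*

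*Proof.* The operators $N_{ab}$ lie in $\mathfrak p$. The map $K\mapsto\sum K_{ab}N_{ab}$ from traceless symmetric matrices to $\mathfrak p$ is non-zero and equivariant. Its source is irreducible and five-dimensional, so it is a similarity onto $\mathfrak p$.

Its adjoint is then a similarity, too, and sends $P_\lambda-\frac12$ to the matrix $2\langle\lambda|N_{ab}|\lambda\rangle/\|\lambda\|^2$. The image of our map is thus a sphere in the hyperplane $\operatorname{tr}J=1$, centred at one third of the identity. It contains $\frac23J(0)$, so it is $\mathbb S$. ∎

### 2.3 The Berry curvature

We use the criterion of Atiyah and Ward [20; 21, Chapter IV]: *for one of the two orientations of the four-sphere, a two-form is anti-self-dual if and only if its pull-back by the twistor fibration has type $(1,1)$.* We give $\mathbb S$ this orientation.

**Proposition 2.3.** *The Berry curvature $F=\Pi\,(d\Pi\wedge d\Pi)\,\Pi$ is anti-self-dual.*

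*Proof.* We regard $\Pi$ as an operator on $W^L$ that depends on $\lambda\in U\setminus\{0\}$. Proposition 2.1 gives $\mathfrak Q_\lambda\Pi=0$, $\mathfrak Q^\dagger_\lambda\Pi=0$, and the orthogonal decomposition

$$W^L=\operatorname{im}\Pi\oplus\operatorname{im}\mathfrak Q_\lambda\oplus\operatorname{im}\mathfrak Q_\lambda^\dagger .$$

The first two summands form $\ker\mathfrak Q_\lambda$. The first and third form $\ker\mathfrak Q^\dagger_\lambda$.

Let $\partial_i$ and $\bar\partial_i$ be the derivatives with respect to the components of $\lambda$ and their conjugates. Since $\mathfrak Q_\lambda$ is holomorphic in $\lambda$, differentiation yields

$$\mathfrak Q_\lambda\,\bar\partial_i\Pi=0,\qquad\mathfrak Q_\lambda^\dagger\,\partial_k\Pi=0 .$$

Moreover, $\Pi\,d\Pi\,\Pi=0$ because $\Pi$ is a projector. It follows that $(\bar\partial_i\Pi)\Pi$ takes values in $\operatorname{im}\mathfrak Q_\lambda$, and that $(\partial_k\Pi)\Pi$ takes values in $\operatorname{im}\mathfrak Q^\dagger_\lambda$. These spaces are orthogonal, whence

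$$\Pi(\partial_i\Pi)(\partial_k\Pi)\Pi=\big((\bar\partial_i\Pi)\Pi\big)^\dagger(\partial_k\Pi)\Pi=0 .$$

The $(2,0)$-part of the pull-back of $F$ therefore vanishes. Taking adjoints, so does its $(0,2)$-part. The claim follows from Lemma 2.2 and the criterion. ∎

## 3 The magnetisations

In this section, we prove Theorems 1.1 and 1.2. We first write anti-self-duality as a boundary value problem for the $m_a$. We then show that this problem has a unique solution, and solve it by a recursion in $L$.

### 3.1 The reduced equations

The operators $\Sigma^a$ obey the algebra of the Pauli matrices and commute with $H(J(\zeta))$. We choose real unit ground states $\Psi_\pm(\zeta)$, depending smoothly on $\zeta$, with $\Sigma^z\Psi_\pm=\pm\Psi_\pm$ and $\Psi_-=\Sigma^x\Psi_+$. In this basis, $\Sigma^a$ acts as $\sigma^a$.

The operator $M^a$ commutes with $\Sigma^a$ and anticommutes with the other two. Hence

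$$\Pi M^a\Pi=m_a\,\Sigma^a\,\Pi.\tag{10}$$

The $m_a$ are real-analytic in $\zeta$. A rotation that sends $\sigma^a$ to $\pm\sigma^b$ sends $(M^a,\Sigma^a)$ to $\pm(M^b,\Sigma^b)$, because $L$ is odd. Therefore, permuting the $J_a$ permutes the $m_a$.

**Lemma 3.1.** *At $\zeta=1$, we have $(m_x,m_y,m_z)=((-1)^nL,0,0)$. At $\zeta=0$, we have $m_x=m_y\neq0$ and $m_z=1$.*

*Proof.* At $\zeta=1$, the ground-state space is spanned by the two states fully polarised along the $x$-axis. This gives the first claim.

The positivity in (B) implies $\langle\Psi_+|M^x|\Psi_-\rangle\neq0$ at $\zeta=3$. Since $J(3)=\operatorname{diag}(4,-2,4)$ is a permutation of $4J(0)$, we obtain $m_x(0)=m_y(0)=m_x(3)\neq0$.

At $\zeta=0$, the operator $M^z$ commutes with the Hamiltonian, so $M^z\Psi_\pm=\pm m_z\Psi_\pm$. The operator $M^x$ changes $M^z$ by $\pm2$ and connects these two states. Hence $m_z=\pm1$. A state with $M^z=1$ has $n$ spins down and thus $\Sigma^z=1$. We conclude that $m_z=1$. ∎

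*Proof of Theorem 1.1 and of (4).* We use the map

$$(\zeta,g)\mapsto RJ(\zeta)R^t/\operatorname{tr}J(\zeta),\qquad 0<\zeta<1,\quad g\in SU(2).$$

It covers $\mathbb S$ eight times, up to a set of measure zero. We write $g^{-1}dg=-\frac{\mathrm i}2\sum_a\sigma^a\theta^a$. Then $d\theta^c=-\theta^a\wedge\theta^b$ for cyclic $(a,b,c)$, and $\theta^x\wedge\theta^y\wedge\theta^z$ has total volume $16\pi^2$. With $\delta_c=J_a-J_b$, the metric of $\mathbb S$ is

$$\frac{2}{(\operatorname{tr}J(\zeta))^2}\Big(d\zeta^2+\sum_c\delta_c^2\,(\theta^c)^2\Big).\tag{11}$$

We have $\langle\Psi_s|\partial_\zeta\Psi_{s'}\rangle=0$, since the two states are real, normalised and of opposite parity. By (10), the connection form in the frame $g\Psi_\pm(\zeta)$ is $-\frac{\mathrm i}2\sum_am_a\sigma^a\theta^a$. Its curvature is

$$F=-\frac{\mathrm i}2\sum_c\sigma^c\Big(m_c'\,d\zeta\wedge\theta^c+(m_am_b-m_c)\,\theta^a\wedge\theta^b\Big).\tag{12}$$

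By (11), Proposition 2.3 states that

$$\frac{m_c'}{\delta_c}=\pm\frac{m_am_b-m_c}{\delta_a\delta_b},$$

with a sign that depends neither on $c$ nor on $n$.

To fix the sign, we take $n=1$. One ground state is $\zeta|{\uparrow\uparrow\uparrow}\rangle+|{\uparrow\downarrow\downarrow}\rangle+|{\downarrow\uparrow\downarrow}\rangle+|{\downarrow\downarrow\uparrow}\rangle$, and it gives $m_a=-3J_a/\operatorname{tr}J$. These functions satisfy the equation with the plus sign. This proves (4) on $(0,1)$, and by analyticity for all real $\zeta$.

Finally, (12) gives

$$\operatorname{tr}F\wedge F=-d\Big(m_xm_ym_z-\tfrac12\sum_am_a^2\Big)\wedge\theta^x\wedge\theta^y\wedge\theta^z .$$

By Lemma 3.1, the bracket equals $-\frac12$ at $\zeta=0$ and $-\frac12L^2$ at $\zeta=1$. The instanton number is therefore

$$\frac1{8\pi^2}\Big|\int_{\mathbb S}\operatorname{tr}F\wedge F\Big|=\frac1{8\pi^2}\cdot\frac{16\pi^2}{8}\cdot\frac{L^2-1}2=\frac{L^2-1}8 .\qquad∎$$

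### 3.2 The Painlevé VI equation

From now on, we include the case $n=0$ by setting $m_x=m_y=m_z=1$, which solves (4). For $0<\zeta<1$, we define

$$\gamma_x=\frac{1+\zeta}{\zeta(3-\zeta)},\qquad\gamma_y=\frac{1-\zeta}{\zeta(3+\zeta)},\qquad\gamma_z=\frac{1-\zeta^2}{9-\zeta^2},$$

$$X=(-1)^n\sqrt{\gamma_x}\,m_x,\qquad Y=(-1)^n\sqrt{\gamma_y}\,m_y,\qquad Z=\sqrt{\gamma_z}\,m_z .$$

One checks that $\gamma_c'=2\gamma_c\delta_c/(\delta_a\delta_b)$, so this rescaling removes the linear terms from (4). We introduce a variable $\beta$ by

$$e^{-2\beta}=\frac{16\zeta^3}{(1+\zeta)(3-\zeta)^3},\qquad\frac{d\beta}{d\zeta}=-\frac{(3+\zeta)^2}{2\zeta(1+\zeta)(3-\zeta)},$$

and abbreviate

$$t=1-e^{-2\beta}=\frac{(1-\zeta)(3+\zeta)^3}{(1+\zeta)(3-\zeta)^3},\qquad C=\coth\beta .$$

As $\zeta$ decreases from $1$ to $0$, $\beta$ increases from $0$ to $\infty$. With a dot for $d/d\beta$, the system (4) becomes

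$$\dot X=YZ,\qquad\dot Y=\tfrac12(C+1)XZ,\qquad\dot Z=\tfrac12(C-1)XY.\tag{13}$$

Lemma 3.1, or inspection if $n=0$, provides the boundary conditions

$$\lim_{\beta\to0}(X,Y,Z)=(L,0,0),\qquad\lim_{\beta\to\infty}Z=\tfrac13.\tag{14}$$

The quantity $X^2-Y^2+Z^2$ is conserved by (13). By (14), it equals $L^2$, which proves (5).

As functions of $t$, the quantities $\frac12(\mathrm iZ,\mathrm iX,Y)$ solve the non-autonomous Euler top of [22, Lecture 3]. This is the Painlevé VI equation with Dubrovin's parameter $\mu=L/2$. We only work with the form (13).

**Lemma 3.2.** *Let $L\geqslant1$.*

*(a) A real solution of (13) on an interval $(0,\beta_0)$ that tends to $(L,0,0)$ as $\beta\to0$ satisfies $YZ\geqslant0$.*

*(b) For a real solution of (13) and (14), the functions $X,Y,Z$ are increasing, and*

$$0<Z<Y<X,\qquad X>L,\qquad Z\leqslant\tfrac13t^{L/2},\qquad XY\leqslant\tfrac23e^{2\beta}.$$

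*As $\beta\to0$, we have $Y=O(\beta^{L/2})$, $Y-Z=O(\beta^{L/2+1})$ and $X-L=O(\beta^{L+1})$.*

*(c) There is only one real solution of (13) and (14).*

*Proof.* (a) The equations for $Y,Z$ are linear in $(Y,Z)$. Hence this pair vanishes either identically or nowhere. In the second case, as long as $X>0$, we have

$$\frac{d}{d\beta}(YZ)=\tfrac12X\big((C+1)Z^2+(C-1)Y^2\big)>0 .$$

Then $YZ>0$ and $\dot X>0$. Thus $X$ stays above $L$, and $YZ>0$ on the whole interval.

(b) By the proof of (a) and by (14), $Y$ and $Z$ are positive and $X>L$. All three functions therefore increase, and $Z<\frac13$. The conserved quantity gives $Z<Y<X$.

Since $\dot t=(C-1)t$ and $\dot Z\geqslant\frac L2(C-1)Z$, the function $Zt^{-L/2}$ increases to $\frac13$. Furthermore, $\frac12(C-1)\geqslant e^{-2\beta}$, so

$$\tfrac13\geqslant\int_\beta^\infty\dot Z\,d\beta'\geqslant\tfrac12e^{-2\beta}X(\beta)Y(\beta).$$

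The estimates at $\beta=0$ follow by integrating, in turn, the equation for $Y$, the inequality $\dot Y-\dot Z\leqslant\frac12X(Y+Z)$, and the equation for $X$.

(c) We set $Y/X=\tanh\phi$ and $Z=L\tanh\chi$. By (b), $\phi$ and $\chi$ are positive and of order $O(\beta^{L/2})$. They determine the solution and obey

$$\dot\phi=L\tanh\chi\,\big(1+\tfrac12(C-1)\cosh^2\phi\big),\qquad\dot\chi=\tfrac14L(C-1)\sinh2\phi .$$

Let $\delta\phi,\delta\chi$ be the differences between two distinct solutions. By the mean value theorem,

$$\delta\dot\phi=p_1\,\delta\phi+p_2\,\delta\chi,\qquad\delta\dot\chi=p_3\,\delta\phi,$$

where $p_2,p_3>0$ and $p_1=O(\beta^{L-1})$. The function $\exp(-\int_0^\beta p_1)\,\delta\phi\,\delta\chi$ thus increases strictly from zero. Hence $\delta\phi$ and $\delta\chi$ have the same sign, and $|\delta\chi|$ is positive and increasing. This contradicts (14), which requires $\delta\chi\to0$ as $\beta\to\infty$. ∎

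### 3.3 Changing the length

We now pass from $L$ to $L+2$ by a Bäcklund transformation of Okamoto's type [23]. Such transformations between symmetric instantons were studied by Segert [18]. We set

$$u=Y+Z,\quad v=Y-Z,\quad\xi=\frac{v}{X+L},\quad\eta=\frac u{X+L},\quad\Delta=1-2C\xi^2+\xi^4,\quad h=\frac{u^2+v^2-2Cuv}8 .$$

By Lemma 3.2, $0<\xi<1$. A hat marks the quantities that belong to the length $L+2$.

**Proposition 3.3.** *For each $n\geqslant0$, we have $\Delta>0$ and*

$$\begin{aligned}
\hat X&=-X+2(L+1)\frac{1-\xi^4}{\Delta},\\
\hat Y&=-Y+2(L+1)(C+1)\frac{\xi(1-\xi^2)}{\Delta},\\
\hat Z&=Z-2(L+1)(C-1)\frac{\xi(1+\xi^2)}{\Delta}.
\end{aligned}\tag{15}$$

*Furthermore,*

$$\hat\eta=\xi,\qquad\hat h=h-\frac{2(L+1)\,\xi^2}{\Delta\sinh^2\beta}.\tag{16}$$

*Proof.* First, we show that the right-hand sides of (15) solve (13) wherever $\Delta>0$. In terms of $u$ and $v$, the system reads

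$$\dot X=\tfrac14(u^2-v^2),\qquad\dot u=\tfrac12X(Cu-v),\qquad\dot v=\tfrac12X(u-Cv).\tag{17}$$

Because $X^2-uv=L^2$, we have

$$X=L+u\xi,\qquad v=\xi(X+L),\qquad h=\tfrac18\Delta u^2+\tfrac12Lu\xi(\xi^2-C)+\tfrac12L^2\xi^2.\tag{18}$$

Substitution shows that, for any real value of $L$, (18) turns a solution of Hamilton's equations $\dot\xi=\partial h/\partial u$, $\dot u=-\partial h/\partial\xi$ into a solution of (17). The converse holds where $u\neq0$, and hence for our solution.

We regard $\Delta$ as a function of $\xi$ and $\beta$, and pass to the momentum $w=u+\frac L2\partial_\xi\log\Delta$. The Hamiltonian for $(\xi,w)$ is

$$h-\frac L2\,\partial_\beta\log\Delta=\frac{\Delta w^2}{8}-\frac{L(L+2)\,\xi^2}{2\Delta\sinh^2\beta}.\tag{19}$$

The right-hand side is invariant under $L\to-L-2$. Hence $\xi$ and $u^*=u+(L+1)\partial_\xi\log\Delta$ solve Hamilton's equations with the parameter $-L-2$.

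Let $(X^*,u^*,v^*)$ be the corresponding solution of (17). Then $(-X^*,-v^*,-u^*)$ solves (17) as well, and written out it is (15). For this solution, the first equality in (16) follows from (18), and the second from (19).

Second, we check the boundary conditions. As $\beta\to0$, Lemma 3.2(b) gives $C\xi\to0$. Thus $\Delta\to1$, and (15) tends to $(L+2,0,0)$. If $\Delta$ had a first zero, then $\hat Y\to+\infty$ and $\hat Z\to-\infty$ there, contrary to Lemma 3.2(a). Hence $\Delta>0$ everywhere.

As $\zeta\to0$, Lemma 3.1 shows that $X$ is of exact order $\zeta^{-1/2}$. It follows that $X-Y=(L^2-Z^2)/(X+Y)\to0$, and so

$$(1-\xi)X\to L+\tfrac13.\tag{20}$$

Since $C-1=O(\zeta^3)$, we have $\Delta=(1-\xi^2)^2-2(C-1)\xi^2\sim(1-\xi^2)^2$, which is of exact order $\zeta$. Therefore $\hat Z-Z\to0$. By Lemma 3.2(c), (15) is the solution for the length $L+2$. ∎

### 3.4 The tau functions

For $n\geqslant0$, we define positive functions $\tau_n^\pm(\beta)$ by

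$$\frac{d}{d\beta}\log\tau_n^\pm=-\frac h2\pm\frac{X-L}{4\sinh\beta},\qquad\tau_n^+(0)=1,\quad\tau_n^-(0)=(3/4)^n.\tag{21}$$

The right-hand side is integrable at zero by Lemma 3.2(b). We set $\tau_n=\tau_n^+$ and $\tau_{-n-1}=\tau_n^-$, and introduce the operator

$$\mathcal L=\frac1{\sinh\beta}\frac{d}{d\beta}\sinh\beta\frac{d}{d\beta}.$$

Let $\epsilon=\pm1/\sinh\beta$ and $\kappa=C-\epsilon$, so that $\kappa^{-1}=C+\epsilon$ and $\dot\kappa=\epsilon\kappa$. From (17), we obtain $\dot h=uv/(4\sinh^2\beta)$, and then

$$\mathcal L\log\tau^\pm_n=-\frac{(\kappa u-v)^2}{16\kappa}.\tag{22}$$

**The variable $z$.** Let $z=(1-\zeta)^2/(3+\zeta)^2\in(0,\frac19)$. This is the variable in (6) for $c=x$. We have

$$\sinh\beta=\frac{8\sqrt z}{(1-z)^{1/2}(1-9z)^{3/2}},\qquad C=\frac{1+18z-27z^2}{8\sqrt z},\qquad\frac{d\beta}{dz}=\frac4{\sqrt z\,(1-z)(1-9z)},$$

and hence

$$\mathcal L=\frac{(1-z)(1-9z)}{16}\Big(z(1-z)(1-9z)\frac{d^2}{dz^2}+(1-3z)^2\frac d{dz}\Big).\tag{23}$$

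The solution for $n=0$ is

$$X_0^2=\frac{1-z}{1-9z},\qquad Y_0^2=\frac{\sqrt z+z}{1-3\sqrt z},\qquad Z_0^2=\frac{\sqrt z-z}{1+3\sqrt z}.$$

Inserting it into (22), we find

$$\mathcal L\log\tau_0=-\frac z4,\qquad\mathcal L\log\frac{\tau_0}{\tau_{-1}}=\frac{(1-z)(1-9z)}{16}.\tag{24}$$

**Proposition 3.4.** *For each $n\in\mathbb Z$, we have*

$$\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=1+\frac4{(2n+1)^2}\,\mathcal L\log\tau_n .\tag{25}$$

*Proof.* We prove (25) for $\tau_n^\pm$, $n\geqslant0$, with the convention $\tau^\pm_{-1}=\tau_0^\mp$. By analyticity, it suffices to consider small $\beta$.

Let $\rho$ be the right-hand side of (25), and put $A=\xi^2/\kappa$ and $B=\kappa\eta^2$. We have $X+L=2L/(1-\xi\eta)$. Thus (22) gives

$$\rho=1-\frac{(\kappa u-v)^2}{4L^2\kappa}=\frac{(1-A)(1-B)}{(1-\xi\eta)^2}.$$

We differentiate the first expression with the help of (17), and obtain

$$\dot\rho=\epsilon\Big(\frac{A-B}{(1-\xi\eta)^2}+X(1-\rho)\Big).$$

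Since $X/\rho=L(1-AB)/((1-A)(1-B))$, it follows that

$$\frac{\dot\rho}{\rho}=\frac\epsilon2\Big((L+1)\frac{1+A}{1-A}+(L-1)\frac{1+B}{1-B}-2X\Big).\tag{26}$$

Next, we insert (15) and (16) into (21), and use the factorisation $\Delta=(1-\kappa\xi^2)(1-\xi^2/\kappa)$. The steps from $L$ to $L+2$ and from $L-2$ to $L$ give, respectively,

$$\frac d{d\beta}\log\frac{\tau^\pm_{n+1}}{\tau^\pm_n}=\frac\epsilon2\Big((L+1)\frac{1+A}{1-A}-X-1\Big),$$

$$\frac d{d\beta}\log\frac{\tau^\pm_{n}}{\tau^\pm_{n-1}}=\frac\epsilon2\Big(X-1-(L-1)\frac{1+B}{1-B}\Big).$$

For $n=0$, the second equality follows directly from (21). The difference of these two expressions is (26). The two sides of (25) are therefore proportional.

As $\beta\to0$, Lemma 3.2(b) shows that both sides tend to $1$, except for $n=0$ with the minus sign. In that case both tend to $\frac34$, by (21) and (24). ∎

*Proof of Theorem 1.2.* It remains to prove (6). For $n\in\mathbb Z$, let

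$$G_n=(1-z)^{-n(n+1)/2}\,(\tau_{-1}/\tau_0)^{n}\,\tau_0^{-1}.$$

We claim that $s_n=G_n\tau_n$. By (23) and (24),

$$32\,\mathcal L\log G_n=n(n+1)(1-9z)(1-5z)-2n(1-z)(1-9z)+8z .$$

The differential operator in (3) is $-32(1-z)^{-1}\mathcal L$, and $G_{n+1}G_{n-1}/G_n^2=(1-z)^{-1}$. By (25), the left-hand side of (3), evaluated on $G_n\tau_n$, is

$$\frac{8(2n+1)^2-32\,\mathcal L\log G_n}{1-z}=n(n+1)(31+45z)+2n(1-9z)+8 .$$

This equals the right-hand side of (3). Moreover, $G_0\tau_0=G_{-1}\tau_{-1}=1$, and (3) for $n=0$ then gives $G_1\tau_1=1$. The claim follows.

Consequently, for $n\geqslant0$, (21) yields

$$\frac d{d\beta}\log\frac{s_{-n-1}}{s_n}=\frac{LX_0-X}{2\sinh\beta}=\frac{X_0}{2\sinh\beta}\big(L-(-1)^nm_x\big).$$

Since $X_0\,d\beta/\sinh\beta=dz/(2z)$, this is (6) for $c=x$ and $0<\zeta<1$. It extends to all $\zeta$ by analyticity, and to $c=y,z$ by permuting the axes. ∎

## 4 Long chains

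In this section, we study the dependence on $L$, first at fixed anisotropy and then in the scaling limit.

### 4.1 Fixed anisotropy

Let $|\zeta|\geqslant3$ and $z=\zeta^{-2}$. We denote by $\mu_L(z)=(-1)^nm_z/L$ the expectation value of $\sigma^z_j$ in the ground state with an even number of spins down.

Fendley and Hagendorf [19] computed $\mu_L$ for $L\leqslant17$. They conjectured that its first Taylor coefficients do not depend on $L$, and they conjectured its limit, which they matched with the Baxter–Kelland formula [24]. At the critical point, they found the fit $\mu_L\approx0.95527\,L^{-1/3}$.

**Proposition 4.1.** *Let $\mu_\infty(z)=\sqrt{(1-9z)/(1-z)}$. For fixed $L$, we have $\mu_L(z)=\mu_\infty(z)+O(z^{n+1})$ as $z\to0$. For fixed $0<z<\frac19$, $\mu_L(z)$ converges exponentially fast to $\mu_\infty(z)$. At the critical point,*

$$\mu_L\big(\tfrac19\big)=\frac1L\prod_{k=1}^n\frac{3k+1}{3k-1}\sim\frac{3\,\Gamma(2/3)}{2^{2/3}\,\Gamma(1/3)}\,L^{-1/3}=0.95527\ldots\,L^{-1/3}.$$

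*Proof.* By (6), $\mu_L(z)=\mu_\infty(z)X/L$, where $X$ is regarded as a function of $z$ as in Section 3.4. Since $\beta\sim8\sqrt z$, the first claim follows from $X-L=O(\beta^{L+1})$.

Lemma 3.2(b) gives $\dot X\leqslant\frac13t^{L/2}X$. Hence $0\leqslant\log(X/L)\leqslant\frac13\beta\,t^{L/2}$, which proves the second claim.

The value $z=\frac19$ corresponds to $\beta\to\infty$. There, (15) and (20) give

$$\frac{\hat X}{X}\to\frac{2(L+1)}{L+1/3}-1=\frac{3L+5}{3L+1}.$$

The product formula follows by induction from $\mu_1=1$, and its asymptotic form from Stirling's formula. ∎

For example, (3) gives $s_2=1+z$ and $s_{-3}=\frac9{16}(1+6z+25z^2)$. Thus $\mu_5=1-4z-12z^2+188z^3+\cdots$, in agreement with the exact diagonalisation in [19].

### 4.2 The scaling limit

*Proof of Theorem 1.3.* The proof has three steps.

First, we show that (7) has at most one solution. Any solution satisfies $|\varphi|\leqslant\frac38|\log r|$ for small $r$. Integrating the equation, we obtain $r\varphi'+\frac13=O(r^{5/4})$.

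The difference $f=\varphi_1-\varphi_2$ of two solutions is therefore bounded near zero, and $rff'\to0$ there. Moreover,

$$(rff')'=rf'^2+\tfrac12rf\,(\sinh2\varphi_1-\sinh2\varphi_2)\geqslant0 .$$

Thus $f^2$ is non-decreasing. It tends to zero at infinity, so $f=0$.

Second, we regard $\mathsf x=X/L$, $\mathsf y=Y/L$ and $Z$ as functions of $r=Le^{-\beta}\in(0,L)$. The system (13) becomes

$$r\mathsf x'=-\mathsf yZ,\qquad r\mathsf y'=-\frac{\mathsf xZ}{1-r^2/L^2},\qquad Z'=-\frac{r\,\mathsf x\mathsf y}{1-r^2/L^2}.\tag{27}$$

The conserved quantity and Lemma 3.2(b) give

$$\mathsf x^2-\mathsf y^2=1-\frac{Z^2}{L^2},\qquad\mathsf x>1,\qquad0<\mathsf y\leqslant\frac2{3r^2},\qquad0<Z<\frac13 .$$

On each compact subset of $(0,\infty)$, the three functions and their derivatives are thus bounded uniformly for large $L$. By the Arzelà–Ascoli theorem, every sequence of lengths tending to infinity has a subsequence along which they converge locally uniformly.

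The limit has the form $\mathsf x=\cosh\varphi$, $\mathsf y=\sinh\varphi$, with $\varphi\to0$ at infinity. Passing to the limit in the integrated form of (27), we find

$$r\varphi'=-Z,\qquad Z'=-\tfrac12r\sinh2\varphi .$$

This is the differential equation in (7).

Third, we show that the boundary condition at $r=0$ survives the limit. For $r\leqslant1$ and $L\geqslant3$, (27) gives $-r(\mathsf x+\mathsf y)'\leqslant\frac38(\mathsf x+\mathsf y)$. Hence $\mathsf x+\mathsf y=O(r^{-3/8})$, uniformly in $L$.

For every $L$, we have $Z\to\frac13$ as $r\to0$. Integrating the last equation in (27), we obtain $\frac13-Z=O(r^{5/4})$, again uniformly in $L$. The limit therefore satisfies $r\varphi'\to-\frac13$.

We conclude that (7) has a solution. By its uniqueness, the whole sequence converges locally uniformly. Finally, as $\zeta\to0$ we have $e^{-\beta}\sim4(\zeta/3)^{3/2}$, $\gamma_x\sim\gamma_y\sim1/(3\zeta)$ and $\gamma_z\to\frac19$. This gives the stated limits. ∎

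## 5 Conclusion

We have shown that the supercharges of the XYZ chain are parameterised by twistors, and that its ground states therefore form Yang–Mills instantons, one for each odd length. The Painlevé VI equation is the self-duality equation of these instantons, reduced by rotational symmetry. Together with elementary boundary values at the Ising and XXZ points, it determines the magnetisations at every size, produces the recursion of Bazhanov and Mangazeev, and controls the massive scaling limit.

We mention two problems. First, the instanton number $(L^2-1)/8$ is exactly the degree that Razumov and Stroganov [25] conjectured for the ground state as a polynomial in $\zeta$. Our argument determines the connection, but not the individual components. It proves neither that conjecture nor the conjectured positivity of the coefficients of all components.

Second, the anti-self-duality uses only rotational covariance, the XXZ supersymmetry and the constant number of ground states. It would be interesting to find its counterpart for open chains, where the boundary fields provide further parameters.

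## References

1. C. Hagendorf and J. Liénardy, *On the transfer matrix of the supersymmetric eight-vertex model. I. Periodic boundary conditions*, arXiv:1711.04397.
2. X. Yang and P. Fendley, *Non-local spacetime supersymmetry on the lattice*, J. Phys. A 37 (2004) 8937.
3. C. Hagendorf and P. Fendley, *The eight-vertex model and lattice supersymmetry*, arXiv:1109.4090.
4. V. V. Bazhanov and V. V. Mangazeev, *The eight-vertex model and Painlevé VI*, arXiv:hep-th/0602122.
5. V. V. Mangazeev and V. V. Bazhanov, *Eight-vertex model and Painlevé VI equation. II. Eigenvector results*, arXiv:0912.2163.
6. H. Rosengren, *Special polynomials related to the supersymmetric eight-vertex model: a summary*, arXiv:1503.02833.
7. P. Zinn-Justin, *Sum rule for the eight-vertex model on its combinatorial line*, arXiv:1202.4420.
8. S. Brasseur and C. Hagendorf, *Sum rules for the supersymmetric eight-vertex model*, arXiv:2009.14077.
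9. C. Hagendorf and H. Rosengren, *Nearest-neighbour correlation functions for the supersymmetric XYZ spin chain and Painlevé VI*, arXiv:2208.13533.
10. B. M. McCoy, C. A. Tracy and T. T. Wu, *Painlevé functions of the third kind*, J. Math. Phys. 18 (1977) 1058.
11. S. Cecotti and C. Vafa, *Topological–anti-topological fusion*, Nucl. Phys. B 367 (1991) 359.
12. J. Sonner and D. Tong, *Berry phase and supersymmetry*, arXiv:0810.1280.
13. J. N. Laia, *Non-Abelian Berry phase, instantons and N=(0,4) supersymmetry*, arXiv:1003.4751.
14. J. E. Avron, L. Sadun, J. Segert and B. Simon, *Chern numbers, quaternions, and Berry's phases in Fermi systems*, Commun. Math. Phys. 124 (1989) 595.
15. L. Sadun and J. Segert, *Non-self-dual Yang–Mills connections with quadrupole symmetry*, Commun. Math. Phys. 145 (1992) 363.
16. G. Bor and J. Segert, *Symmetric instantons and the ADHM construction*, Commun. Math. Phys. 183 (1997) 183.
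17. R. Muñiz Manasliski, *Isomonodromic deformations and SU₂-invariant instantons on S⁴*, arXiv:1602.07221.
18. J. Segert, *Okamoto transformations relating equivariant instanton bundles via Painlevé VI*, arXiv:2103.06321.
19. P. Fendley and C. Hagendorf, *Exact and simple results for the XYZ and strongly interacting fermion chains*, arXiv:1006.0237.
20. M. F. Atiyah and R. S. Ward, *Instantons and algebraic geometry*, Commun. Math. Phys. 55 (1977) 117.
21. M. F. Atiyah, *Geometry of Yang–Mills fields*, Scuola Normale Superiore, Pisa (1979).
22. B. Dubrovin, *Geometry of 2D topological field theories*, arXiv:hep-th/9407018.
23. K. Okamoto, *Studies on the Painlevé equations. I. Sixth Painlevé equation*, Ann. Mat. Pura Appl. 146 (1987) 337.
24. R. J. Baxter and S. B. Kelland, *Spontaneous polarization of the eight-vertex model*, J. Phys. C 7 (1974) L403.
25. A. V. Razumov and Yu. G. Stroganov, *A possible combinatorial point for XYZ-spin chain*, arXiv:0911.5030.
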